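\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ord}{\operatorname{ord}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\sc Remark}
\newtheorem{example}[theorem]{\sc Example}

\title{The filling-in problem for degenerations with isolated singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We solve Friedman's filling-in problem for non-ruled varieties of
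dimension $n\geq 3$ with nef canonical class and isolated complete
intersection singularities. No smoothing of such a singular variety can
be filled in by a K\"ahler manifold after a finite base change. If the
canonical class of the smoothing is relatively semiample, it cannot be
filled in by any compact complex manifold. The total space of the
smoothing may be singular. When it is smooth, we also remove the
assumption on the canonical class and determine the singularities which
allow a projective filling: they are exactly the nodes of odd dimension.
\end{abstract}

\section{Introduction}\label{sec:1}

Let $\Delta\subset\CC$ be a small disc around the origin, which we
shrink whenever necessary, and set $\Delta^*=\Delta\setminus\{0\}$. By a
\emph{degeneration} we mean a flat projective morphism
\begin{equation}
f\colon X\longrightarrow\Delta
\end{equation}
which is smooth over $\Delta^*$ and has connected fibers $X_t$ of
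dimension $n$. We denote by $X^{(d)}\to\Delta$ its base change by
$t=s^d$. If $n=2$ and $X_0$ has Du Val singularities, a classical theorem
of Atiyah \cite{At} and Brieskorn \cite{Br} allows one to replace the
central fiber of some $X^{(d)}$ by a smooth surface. The
\emph{filling-in problem} of Friedman \cite{F1}, \cite{F2} asks when such
a replacement is possible in general. It has been studied in \cite{CvS},
\cite{EF}, \cite{KLSV}, \cite{Mo}, \cite{Vo}, \cite{W1} and \cite{W2},
among others. The monodromy must have finite order, but this is not
sufficient. Moreover the polarization of $X$ need not remain ample on the
new fiber, and this fiber need not even be K\"ahler. So the separatedness
of moduli spaces does not answer the question.

\begin{definition}\label{def:fill}
Let $g\colon Y\to\Delta$ be a proper submersion of complex manifolds and
$\phi\colon Y\dashrightarrow X^{(d)}$ a bimeromorphic map over $\Delta$,
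for some $d\geq1$.
\begin{enumerate}
\item We call $Y$ a \emph{filling} of $f$ if $\phi$ is an isomorphism
over $\Delta^*$. It is \emph{projective} if $g$ is projective.
\item We call $Y$ a \emph{birational filling} of $f$ if $Y_t$ is
projective for $t\neq0$ and $K_{Y_t}$ is nef for all but countably
many $t$.
\end{enumerate}
\end{definition}

If $K_{X_0}$ is nef, every filling is a birational filling (see
Section~\ref{sec:3}). Friedman asked in particular whether a family of
quintic threefolds acquiring an $A_2$-singularity has a filling. Wang
excluded projective fillings by the following result.

\begin{theorem}[Wang \cite{W1}, \cite{W2}]\label{thm:wang}
Assume that $n=3$, that $X_0$ is singular with Gorenstein terminal
singularities, and that $K_{X_0}$ is nef. Then no $X^{(d)}$ is birational
over $\Delta$ to a smooth projective family of minimal threefolds.
\end{theorem}

Its proof uses the classification theory of threefolds. In higher
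dimensions the known results concern special singularities. Voisin
\cite{Vo} excluded cohomologically K\"ahler fillings for a large class of
Lefschetz degenerations of even dimension. Recently Eriksson and Freixas
i Montplet \cite{EF} derived an obstruction from the BCOV invariant. It
excludes birational fillings with K\"ahler central fiber when the $X_t$
are Calabi--Yau, $X$ is smooth, and the singularities are simple, or
terminal of Brieskorn--Pham type, or satisfy certain inequalities for
their spectra. We refer to \cite[Section 1.1]{EF} also for the work of
Lunardon and Nicaise on nodes.

In this paper we consider all degenerations satisfying the following
condition.

\medskip\noindent
$(\ast)$ \emph{We have $n\geq3$. The fiber $X_0$ is singular, has only
isolated complete intersection singularities, and is not ruled.}
\medskip

\noindent
Here ruled means birational to a product with $\PP^1$. If $K_{X_0}$ is
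nef and the singularities are canonical, then $X_0$ is never ruled. Note
that nothing is assumed about the total space $X$. Our main result is as
follows.

\begin{theorem}\label{MT-1}
Assume $(\ast)$ and that $K_{X_0}$ is nef. Then $f$ has no birational
filling whose central fiber is K\"ahler. It has no birational filling at
all if one of the following conditions holds:
\begin{enumerate}
\item[(i)] $K_X$ is $f$-semiample;
\item[(ii)] $n$ is odd;
\item[(iii)] some singular point of $X_0$ is not a simple (ADE)
hypersurface singularity.
\end{enumerate}
\end{theorem}

Gorenstein terminal singularities of threefolds are isolated hypersurface
singularities. Hence Theorem~\ref{MT-1} contains Theorem~\ref{thm:wang}.
It also contains the non-existence results of \cite{EF} quoted above,
although it says nothing about the sign of the BCOV coefficient
conjectured there. For complete intersections we obtain the following.

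\begin{corollary}\label{cor:ci}
Let $X\subset\PP^N\times\Delta$ be a degeneration of complete
intersections of dimension $n\geq3$ and degrees $d_i$ with
$\sum d_i\geq N+1$. Assume that $X_0$ is singular with isolated
singularities and is not ruled. The last condition holds if the
singularities are rational. Then $f$ has no filling, K\"ahler or not.
\end{corollary}

This applies to Friedman's quintic threefolds, and to every smoothing of
a nodal hypersurface of degree at least $n+2$ in $\PP^{n+1}$. Without the
nefness of $K_{X_0}$ the answer changes. For smooth total spaces we can
determine exactly which singularities occur.

\begin{theorem}\label{MT-2}
Assume $(\ast)$ and that $X$ is smooth. If $f$ has a projective filling,
then $n$ is odd, all the singular points of $X_0$ are nodes, and $f$ has
a filling with $d=1$. Conversely, for every odd $n\geq3$ there is a
degeneration satisfying $(\ast)$ which has a projective filling and for
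which $X$ is smooth, $X_0$ has one node and $K_{X_t}$ is ample for
$t\neq0$.
\end{theorem}

In particular, a Lefschetz degeneration of even dimension $n\geq4$ with
non-ruled central fiber never has a projective filling.

To prove Theorem~\ref{MT-1}, let $S$ be the singular set of $X_0$. We
compute the difference of Hodge--Deligne polynomials
\begin{equation}
P=e(Y_0)-e(X_0\setminus S)
\end{equation}
in two ways. The change of variables formula of Kontsevich and
Denef--Loeser \cite{DL} shows that the leading part of $P$ is a positive
multiple of a power of $uv$. On the other hand, the vanishing cycles are
concentrated in one degree, so this leading part has the sign $(-1)^n$.
For odd $n$ this is already a contradiction. For even $n$ the comparison
forces the Milnor lattices to be definite and the canonical divisors of
$X$ and $Y$ to differ over a set of dimension exactly $n/2$. We then show
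that such a set is too small. The idea of comparing the two canonical
divisors in this problem is due to Wang. Theorem~\ref{MT-2} is obtained
by a different argument, based on the theorems of Matsusaka--Mumford
\cite{MM} and A'Campo \cite{AC}.

The restrictions to $n\geq3$, to isolated singularities and to non-ruled
$X_0$ are all necessary (see Example~\ref{ex:sharp}).
Theorem~\ref{MT-1} does not cover non-K\"ahler fillings when $n$ is even,
the singularities are simple and $K_X$ is not $f$-semiample. The
abundance conjecture predicts that this case is empty.

\section{Review on Hodge polynomials and vanishing cycles}\label{sec:2}

By Artin \cite[Theorem 7.3]{Ar}, compact Moishezon spaces, reduced or
not, form a category equivalent to that of proper algebraic spaces over
$\CC$. Hence a constructible subset $T$ of such a space has a
Hodge--Deligne polynomial $e(T)$. It is additive in $T$, and for locally
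closed $T$ we have
\begin{equation}
e(T)=\sum_{k,i,j}(-1)^k\,h^{i,j}\bigl(H^k_c(T)\bigr)\,u^iv^j .
\end{equation}
For a pure Hodge structure $V$ we set $e(V)=\sum h^{i,j}(V)u^iv^j$. Put
$\LL=uv$. The degree of an element of $\QQ(u,v)$ is the total degree of
its numerator minus that of its denominator.

\begin{definition}
We say that $P\in\QQ(u,v)$ is \emph{positive of order $k$} if
$\deg(P-c\LL^k)<2k$ for some constant $c>0$.
\end{definition}

If $T\neq\emptyset$, then $e(T)$ is positive of order $\dim T$. A sum of
positive elements is positive, and its order is the maximum of their
orders. A positive polynomial has order $\geq0$.

Let $\bigcup_{j\in\Lambda}E_j$ be a simple normal crossing divisor with
finitely many components in a complex manifold $W$. For
$J\subset\Lambda$ set
$E_J^\circ=\bigcap_{j\in J}E_j\setminus\bigcup_{j\notin J}E_j$. For a
family $c=(c_j)_{j\in\Lambda}$ of positive integers and a constructible
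subset $A$ of a compact Moishezon subspace of $W$, we define
\begin{equation}\label{eq:I}
I_c(A)=\sum_{J\subset\Lambda}e(E_J^\circ\cap A)
\prod_{j\in J}\frac{\LL-1}{\LL^{c_j}-1}.
\end{equation}
This is additive in $A$. If $A\neq\emptyset$, it is positive of order
\begin{equation}\label{eq:order}
\max_{J:\,E_J^\circ\cap A\neq\emptyset}
\Bigl\{\dim(E_J^\circ\cap A)-\sum_{j\in J}(c_j-1)\Bigr\}.
\end{equation}

\begin{proposition}[Kontsevich, Denef--Loeser \cite{DL}]\label{prop:cv}
Let $r\colon W\to M$ be a projective bimeromorphic morphism onto a normal
complex space. Assume that over $M_{\rm reg}$ its Jacobian divisor is
$\sum(c_j-1)E_j$. Let $T\subset M_{\rm reg}$ be a constructible subset of
a compact Moishezon subspace $M_0\subset M$. Then
$e(T)=I_c(r^{-1}(T))$.
\end{proposition}

\begin{proof}
We recall the argument, since $M$ is not assumed to be algebraic. Set
$N=\dim M$. The components with $c_j=1$ may be omitted from \eqref{eq:I}.
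An $m$-jet centered on $M_0$ factors through the $m$-th infinitesimal
neighborhood of $M_0$, which is an algebraic space. The same holds for
$r^{-1}(M_0)\subset W$. Hence the map
\begin{equation}
r_m\colon J_m(W)|_{r^{-1}(T)}\longrightarrow J_m(M)|_T
\end{equation}
of jet spaces is algebraic. It is surjective, because every jet extends
to a holomorphic arc which is not contained in the image of the
exceptional set, and such an arc lifts to $W$.

Let $C_{m,k}$ be the set of jets in the source along which the Jacobian
has order $k$. For $2k\leq m$ this set is a union of fibers of $r_m$, and
these fibers are affine spaces of dimension $k$ by \cite[Lemma 3.4]{DL}.
The proof of that lemma uses only the Taylor expansion of $r$ and the
uniqueness of liftings of arcs, so it applies here. The jets outside
these sets $C_{m,k}$ form a set of dimension at most
$(m+1)N-m/(2\max c_j)$. Therefore
\begin{equation}
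e(T)=\LL^{-mN}e\bigl(J_m(M)|_T\bigr)
=\sum_{2k\leq m}\LL^{-mN-k}e(C_{m,k})+R_m,
\end{equation}
where $\deg R_m\to-\infty$ as $m\to\infty$. The jets centered on
$E_J^\circ\cap r^{-1}(T)$ which have contact $\nu_j\in[1,m]$ with $E_j$
for $j\in J$ have $k=\sum\nu_j(c_j-1)$. Their Hodge--Deligne polynomial
is $e(E_J^\circ\cap r^{-1}(T))(\LL-1)^{|J|}\LL^{mN-\sum\nu_j}$. Summing
the geometric series in the $\nu_j$ gives the formula.
\end{proof}

Two projective manifolds are \emph{$K$-equivalent} if their canonical
divisors have the same pull-back to a common resolution. We shall use
Kontsevich's theorem that their cohomology groups are then isomorphic as
rational Hodge structures. It follows from the above formula with values
in the completed Grothendieck ring of polarizable Hodge structures (see
\cite{DL} and \cite{Lo2}).

Now let $f\colon X\to\Delta$ be a degeneration satisfying $(\ast)$ and
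let $S$ be the singular set of $X_0$. Both $X_0$ and $X$ are local
complete intersections which are smooth outside $S$. In particular they
are normal, irreducible and Gorenstein, and $\QQ_X[n+1]$ is perverse.
When the shifted vanishing cycles of a perverse sheaf have finite
support, they are concentrated in degree zero (see
\cite[Section 6.1]{Di} and \cite[Lemma 2.4]{Ta}). Thus the Milnor fiber
$F_x$ at $x\in S$ has reduced cohomology only in degree $n$, as was first
shown by Hamm \cite{Ha}. The Milnor number $\mu_x=\dim H^n(F_x)$ is
positive (see \cite{Lo1}). We obtain an exact sequence
\begin{equation}\label{eq:van}
0\to H^n(X_0)\xrightarrow{{\rm sp}^n}H^n_{\lim}\to
\bigoplus_{x\in S}H^n(F_x)\to H^{n+1}(X_0)
\xrightarrow{{\rm sp}^{n+1}}H^{n+1}_{\lim}\to0,
\end{equation}
and ${\rm sp}^k\colon H^k(X_0)\to H^k_{\lim}$ is bijective for
$k\neq n,n+1$. Here $H^k_{\lim}$ is $H^k(X_t;\QQ)$, $t\neq0$, with its
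limit mixed Hodge structure. The maps ${\rm sp}^k$ are morphisms of mixed
Hodge structures (see \cite[Chapter 11]{PS}). Set
$V'={\rm Coker}\,{\rm sp}^n$ and $V''={\rm Ker}\,{\rm sp}^{n+1}$. Then
$\dim V'+\dim V''=\sum\mu_x>0$.

\begin{lemma}\label{lem:van}
Assume that the monodromy of $f$ on $H^*(X_t;\QQ)$ has finite order. Then
$V'$ and $V''$ are pure of weights $n$ and $n+1$ respectively, and
\begin{equation}\label{eq:jump}
e(X_t)-e(X_0)=(-1)^n\bigl(e(V')+e(V'')\bigr)\qquad(t\neq0).
\end{equation}
If moreover $n$ is even, $V''=0$ and $V'$ is of type $(n/2,n/2)$, then
the intersection form on $H_n(F_x;\QQ)$ is definite for every $x\in S$.
\end{lemma}

\begin{proof}
By Schmid \cite{Sch}, $H^k_{\lim}$ is pure of weight $k$ with the same
Hodge numbers as $H^k(X_t)$, and the intersection form polarizes the
primitive part of $H^n_{\lim}$. Since $X_0$ has isolated singularities,
$H^{n+1}(X_0)$ is pure of weight $n+1$ (see \cite{St}). The first
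assertions now follow from \eqref{eq:van}.

If $V''=0$, then $\bigoplus H_n(F_x)$ injects into $H_n(X_t)$. Poincar\'e
duality identifies it with the orthogonal complement of the image of
${\rm sp}^n$. This is a Hodge substructure of $H^n_{\lim}$ isomorphic to
$(V')^\vee(-n)$, hence of type $(n/2,n/2)$. It is primitive, because the
Milnor fibers are disjoint from a hyperplane section of $X$ which avoids
$S$. The Hodge--Riemann relations show that it is definite.
\end{proof}

The last two lemmas of this section are local. They will be needed only
for even $n$.

\begin{lemma}\label{lem:def}
An isolated complete intersection singularity of even dimension $n\geq2$
whose Milnor lattice is definite is a simple hypersurface singularity.
\end{lemma}

\begin{proof}
For hypersurfaces this is a classical characterization of simple
singularities (see \cite[Section 3.6]{AGV}). Suppose that the germ is
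defined in $\CC^{n+r}$ by $r\geq2$ equations $h_1,\ldots,h_r$ without
linear terms. Choose quadratic forms $Q_1,Q_2$ in $z_1,\ldots,z_{n+2}$
which define a smooth complete intersection in $\PP^{n+1}$, and consider
the deformation
\begin{equation}
h_1+\varepsilon Q_1=h_2+\varepsilon Q_2=0,\qquad
h_j+\varepsilon z_{n+j}=0\quad(3\leq j\leq r).
\end{equation}
For small $\varepsilon\neq0$ its tangent cone at the origin is the cone
over a smooth intersection $R\subset\PP^{n+1}$ of two quadrics. Hence its
link is the circle bundle of $\OO_R(-1)$. As $\dim R=n-1$ is odd,
$H^{n-1}(R)$ is primitive of dimension $n$. So the Milnor fiber $F'$ of
the deformed germ satisfies
$H_n(\partial F')\simeq H^{n-1}(\partial F')\neq0$. This group is the
radical of $H_n(F')$. But $H_n(F')$ embeds isometrically in the Milnor
lattice of the original germ (see \cite[Chapter 7]{Lo1}), which is
definite. This is a contradiction.
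\end{proof}

\begin{lemma}\label{lem:mld}
Assume that $n\geq4$ and that $(X_0,x)$ is a simple hypersurface
singularity. Then every divisor over $X$ with center $x$ has log
discrepancy at least $n$.
\end{lemma}

\begin{proof}
If $X$ is smooth at $x$, the log discrepancy is at least $n+1$. Otherwise
$(X,x)$ is a hypersurface of multiplicity two in $\CC^{n+2}$. Its
quadratic part has rank $\geq n-1\geq3$, because simple singularities
have corank $\leq2$. Let $\pi\colon X'\to X$ be the blow-up of $x$. Its
exceptional Cartier divisor $Q$ is a quadric of rank $\geq3$, hence
normal and klt, and $K_{X'}=\pi^*K_X+(n-1)Q$. By inversion of adjunction
\cite[Theorem 5.50]{KM} the pair $(X',Q)$ is plt near $Q$. For a divisor
$G$ with center $x$, the log discrepancies therefore satisfy
$a(G,X)=a(G,X',Q)+n\ord_G(Q)\geq n$.
\end{proof}

\section{Some properties of common resolutions}\label{sec:3}

Throughout this section $f$ satisfies $(\ast)$. Let $g\colon Y\to\Delta$
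be a proper submersion of complex manifolds and
$\phi\colon Y\dashrightarrow X^{(d)}$ a bimeromorphic map over $\Delta$.
The degeneration $X^{(d)}$ has the same central fiber as $X$, and the
relative canonical sheaf commutes with base change. Since we allow
singular total spaces, we may therefore assume in this section that
$d=1$.

By Hironaka's Chow lemma \cite{Hi} and resolution of singularities, there
are a manifold $W$, projective over $\Delta$, and bimeromorphic morphisms
\begin{equation}
X\xleftarrow{\ p\ }W\xrightarrow{\ q\ }Y
\end{equation}
over $\Delta$ with $p=\phi\circ q$. Both of them are projective. We may
assume that the central fiber $W_0$ and the exceptional sets of $p$ and
$q$ are contained in a simple normal crossing divisor
$\bigcup_{j\in\Lambda}E_j$ whose strata are smooth over $\Delta^*$. Let
$E_0$ be the strict transform of $X_0$.

\begin{lemma}\label{lem:ruled}
The morphism $q$ maps $E_0$ bimeromorphically onto $Y_0$. In particular
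$Y_0$ is Moishezon.
\end{lemma}

\begin{proof}
The morphism $q$ is dominated by a sequence of blow-ups of the manifold
$Y$ along smooth centers. Hence its exceptional divisors contained in
$W_0$ are ruled. As $X_0$ is not ruled, $E_0$ is not $q$-exceptional.
\end{proof}

In the rest of this section we assume that $K_{X_0}$ is nef. The relative
Hilbert scheme of curves in $X$ has countably many components, each of
them proper over $\Delta$. It follows that $K_{X_t}$ is nef for all but
countably many $t$. In particular every filling is a birational filling.
From now on let $Y$ be a birational filling. Write the two relative
canonical divisors as
\begin{equation}
K_{W/X}=\sum_{j}(a_j-1)E_j,\qquad K_{W/Y}=\sum_j(b_j-1)E_j .
\end{equation}
We have $b_j\geq1$, and $a_0=b_0=1$ by Lemma~\ref{lem:ruled}. Set
\begin{equation}
D=\sum_j(a_j-b_j)E_j,\qquad\text{so that}\qquad
\OO_W(D)\simeq q^*K_Y\otimes p^*K_X^{-1}.
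\end{equation}
We denote by $|D|$ the support of $D$ and put $Z=q(|D|)$.

Let us recall the negativity lemma \cite[Lemma 3.39]{KM}. Let $r$ be a
projective bimeromorphic morphism of normal spaces and $G$ a Cartier
divisor such that $-G$ is $r$-nef and $r_*G\geq0$. Then $G\geq0$, and
each fiber of $r$ is either contained in $|G|$ or disjoint from it.

\begin{lemma}\label{lem:D}
The divisor $D$ is effective and supported on $W_0$, and $|D|=q^{-1}(Z)$.
In particular $a_j\geq b_j\geq1$ for all $j$, and $X_t$ and $Y_t$ are
$K$-equivalent for $t\neq0$.
\end{lemma}

\begin{proof}
Choose $t\neq0$ such that $K_{X_t}$ and $K_{Y_t}$ are both nef. We have
$D|_{W_t}=K_{W_t/X_t}-K_{W_t/Y_t}$. The negativity lemma for
$W_t\to Y_t$ gives $D|_{W_t}\geq0$, and the one for $W_t\to X_t$ gives
$D|_{W_t}\leq0$. Hence $D$ is supported on $W_0$. Then $-D$ is $q$-nef
because $K_{X_0}$ is nef, and $q_*D=0$ because $a_0=b_0$. It remains to
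apply the negativity lemma to $q$.
\end{proof}

\begin{lemma}\label{lem:mon}
The monodromy of $f$ has finite order, and $e(Y_0)=e(X_t)$ for $t\neq0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:D} and Kontsevich's theorem, the rational Hodge
structures $H^k(X_t)$ and $H^k(Y_t)$ are isomorphic for each $t\neq0$.
Pull back the two variations to the upper half plane by
$t=\exp(2\pi iz)$. We get holomorphic families of filtrations $F_X(z)$
and $F_Y(z)$ on two fixed vector spaces defined over $\QQ$. Since $g$ has
trivial monodromy, $F_Y(z+1)=F_Y(z)$.

For each $\QQ$-linear isomorphism $A$, the set of $z$ with
$AF_Y(z)=F_X(z)$ is analytic. These countably many sets cover the half
plane, so one of them is the whole half plane. Hence $F_X(z+1)=F_X(z)$.
The monodromy of $f$ thus preserves a Hodge structure, a polarization and
a lattice, and so it has finite order.

The Moishezon manifold $Y_0$ has a Hodge decomposition (see
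\cite[Section 5]{DGMS}). Its Betti numbers are those of $Y_t$, and the
Hodge numbers are upper semicontinuous. Therefore
$e(Y_0)=e(Y_t)=e(X_t)$.
\end{proof}

By Lemma~\ref{lem:D} we can apply Proposition~\ref{prop:cv} to both $p$
and $q$. For constructible sets $T\subset X_0\setminus S$ and
$T'\subset Y_0$ we obtain
\begin{equation}\label{eq:cv}
e(T)=I_a(p^{-1}(T)),\qquad e(T')=I_b(q^{-1}(T')).
\end{equation}
In particular $e(Z)=I_b(|D|)$. A stratum $E_J^\circ$ is contained in
$|D|$ if $a_j>b_j$ for some $j\in J$, and it is disjoint from $|D|$
otherwise. Together with \eqref{eq:order}, this shows that for a
non-empty constructible set $A\subset W_0$ we have
\begin{align}
&I_a(A)=I_b(A) &&\text{if } A\cap|D|=\emptyset,\label{eq:off}\\
&I_a(A)\text{ has order}\leq\dim Z-1 &&\text{if } A\subset|D|.
\label{eq:on}
\end{align}

The next result says that $Z$ cannot be small. In the K\"ahler case the
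proof is the dimension count behind the Ionescu--Wi\'sniewski inequality
(compare \cite{Wi}). In the semiample case its first step is modeled on
the dimension inequality for flips in \cite{KMM}.

\begin{proposition}\label{prop:Z}
Assume that $Y_0$ is K\"ahler or that $K_X$ is $f$-semiample. If
$D\neq0$, then $2\dim Z\geq n+1$.
\end{proposition}

\begin{proof}
First assume that $Y_0$ is K\"ahler. Being Moishezon, it is projective.
If $K_{Y_0}$ were nef, then $D$ would be $p$-nef with $p_*D=0$, and the
negativity lemma would give $D\leq0$. So $K_{Y_0}$ is not nef. By Mori's
theorem there is a rational curve $\gamma\colon\PP^1\to Y_0$, birational
onto its image, with $K_Y\cdot\gamma<0$. We choose one of minimal degree
with respect to an ample divisor on $Y_0$, and parametrize it so that
$\gamma(0)\neq\gamma(\infty)$.

The space $\Hom(\PP^1,Y)$ has dimension at least
$-K_Y\cdot\gamma+\dim Y\geq n+2$ at $\gamma$. The small deformations of
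$\gamma$ remain in $Y_0$, because $K_{Y_t}$ is nef for all but countably
many $t$. They even remain in $Z$. Indeed, a curve in $Y_0$ which is not
contained in $Z$ is dominated by a curve $C\subset W_0$ not contained in
$|D|$, and $q^*K_Y\cdot C=(D+p^*K_X)\cdot C\geq0$. Hence $\Hom(\PP^1,Z)$
has dimension at least $n+2$ at $\gamma$.

Suppose that $2\dim Z\leq n$. Then the deformations of $\gamma$ in $Z$
which fix the images of $0$ and $\infty$ form a space of dimension
$\geq2$. By bend and break \cite[Proposition 3.2]{De}, $\gamma_*\PP^1$ is
numerically equivalent to a non-integral effective sum of rational
curves. One of these is $K_Y$-negative and has smaller degree, which
contradicts the choice of $\gamma$.

Next assume that $K_X$ is $f$-semiample. Choose $m\geq1$ and a morphism
$h\colon X\to\PP^N$ with $h^*\OO(1)\simeq K_X^{m}$, and set
$B=h(p(|D|))$. Let $\Gamma$ be the normalization of the image of
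$(q,h\circ p)\colon W\to Y\times\PP^N$. The line bundle $\OO_W(mD)$ is
pulled back from $\Gamma$. Since $W\to\Gamma$ is bimeromorphic and
$\Gamma$ is normal, the section defining $mD$ descends as well. So $mD$
is the pull-back of a non-zero effective Cartier divisor on $\Gamma$.
This divisor has dimension $n$ and maps finitely to $Z\times B$. Hence
\begin{equation}\label{eq:ZB}
\dim Z+\dim B\geq n .
\end{equation}
If $\dim B=0$ we are done. Otherwise it suffices to prove that
$\dim B\leq\dim Z-1$.

Let $B'$ be an irreducible component of $B$ of maximal dimension. For
$y\in B'\setminus h(S)$ set
\begin{equation}
T_y=h^{-1}(y)\cap X_0\subset X_0\setminus S,\qquad A_y=p^{-1}(T_y).
\end{equation}
On a fiber of $q$ over $Y\setminus Z$ the bundle $p^*K_X$ is trivial.
Such a fiber is compact and connected, so $h\circ p$ is constant on it.
Therefore $A_y\setminus|D|=q^{-1}(T'_y)$, where $T'_y=q(A_y)\setminus Z$.
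By \eqref{eq:cv} and \eqref{eq:off} we get
\begin{equation}
I_a(A_y\cap|D|)=e(T_y)-e(T'_y).
\end{equation}
The left-hand side is positive because $y\in B$. The right-hand side is a
polynomial, so the order is $\geq0$. By \eqref{eq:order} there is a
stratum $E_J^\circ\subset|D|$ such that
\begin{equation}
\dim(E_J^\circ\cap A_y)\geq\sum_{j\in J}(a_j-1).
\end{equation}
There are finitely many strata, so one of them has this property for a
Zariski dense set of $y\in B'$. For this stratum we have
$\dim E_J^\circ\geq\dim B+\sum_{j\in J}(a_j-1)$. Thus $I_a(|D|)$ has
order $\geq\dim B$, and \eqref{eq:on} gives $\dim B\leq\dim Z-1$.
\end{proof}

\section{Fillings of degenerations}\label{sec:4}

We can now prove the results stated in the introduction. The following
theorem is equivalent to Theorem~\ref{MT-1}.

\begin{theorem}\label{SMT-1}
Assume $(\ast)$ and that $K_{X_0}$ is nef. Suppose that $f$ has a
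birational filling $Y$. Then $n$ is even, all the singular points of
$X_0$ are simple hypersurface singularities, $Y_0$ is not K\"ahler, and
$K_X$ is not $f$-semiample.
\end{theorem}

\begin{proof}
We replace $X$ by $X^{(d)}$ and use the notation of Section~\ref{sec:3}.
Set $P=e(Y_0)-e(X_0\setminus S)$. By \eqref{eq:cv} and \eqref{eq:off} we
have
\begin{equation}
P=I_b(W_0)-I_a\bigl(W_0\setminus p^{-1}(S)\bigr)=P_1+P_2,
\end{equation}
where
\begin{equation}
P_1=I_a\bigl(p^{-1}(S)\setminus|D|\bigr),\qquad
P_2=e(Z)-I_a\bigl(|D|\setminus p^{-1}(S)\bigr).
\end{equation}
The term $P_1$ is zero or positive. If $D\neq0$, then $P_2$ is positive
of order $\dim Z$ by \eqref{eq:on}. If $D=0$, then $P_2=0$, and $P_1$ is
positive because $S\neq\emptyset$. In both cases $P$ is positive. Let $k$
be its order.

On the other hand, Lemmas~\ref{lem:mon} and \ref{lem:van} give
\begin{equation}\label{eq:P}
P=\#S+(-1)^n\bigl(e(V')+e(V'')\bigr).
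\end{equation}
The polynomials $e(V')$ and $e(V'')$ have non-negative coefficients and
are not both zero. They are homogeneous of degrees $n$ and $n+1$
respectively. The part of highest degree in \eqref{eq:P} must be
$c\LL^k$ with $c>0$. Its sign shows that $n$ is even. Since $n+1$ is then
odd, we get $V''=0$. Consequently $k=n/2$ and $V'$ is of type
$(n/2,n/2)$. By Lemmas~\ref{lem:van} and \ref{lem:def}, all the points of
$S$ are simple hypersurface singularities of $X_0$.

Now we estimate the order of $P_1$. Let $C$ be an irreducible component
of $E_J^\circ\cap p^{-1}(x)$ for some $J$ and some $x\in S$. Blowing up
the closure of $C$ in $W$, we obtain over the general point of $C$ a
divisor with center $x$. Its log discrepancy with respect to $X$ is
\begin{equation}
n+1-\dim C+\sum_{j\in J}(a_j-1).
\end{equation}
Since $n\geq4$, this number is at least $n$ by Lemma~\ref{lem:mld}. It
follows from \eqref{eq:order} that $P_1$ is zero or has order
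$\leq1<n/2$. As $P$ has order $n/2$, we conclude that
\begin{equation}
D\neq0\qquad\text{and}\qquad\dim Z=n/2 .
\end{equation}
By Proposition~\ref{prop:Z}, this is impossible if $Y_0$ is K\"ahler or
if $K_X$ is $f$-semiample.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ci}]
By adjunction $K_X\simeq\OO_X(\sum d_i-N-1)$ is generated by global
sections, so Theorem~\ref{MT-1}~(i) applies. If the singularities are
rational, a non-zero section of $K_{X_0}$ lifts to a holomorphic $n$-form
on a resolution. Hence $X_0$ is not ruled.
\end{proof}

\begin{remark}
If $K_{X_0}$ is ample, the map $\phi$ in Definition~\ref{def:fill}~(1)
need not be assumed meromorphic along $Y_0$. Indeed, suppose that $\phi$
is only a biholomorphism over $\Delta^*$. For large $m$, choose finitely
many sections $\eta_i$ which generate $g_*K_Y^m$. They embed the fibers
over $\Delta^*$. The densities $|\eta_i|^{2/m}$ have finite integral over
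a smaller disc. By the mean value inequality, the $\eta_i$ therefore
extend meromorphically to a resolution of $X^{(d)}$. They map both $Y$
and $X^{(d)}$ bimeromorphically onto the same subspace of some
$\PP^N\times\Delta$.
\end{remark}

\begin{example}\label{ex:sharp}
Degenerations of minimal surfaces to a surface with Du Val singularities
have fillings, so Theorem~\ref{MT-1} fails for $n=2$. Their products with
an abelian variety show that it fails for non-isolated singularities in
every dimension $n\geq3$. Next let $G(z_0,\ldots,z_n)$ be a form of
degree $d\geq n+2$ which defines a smooth hypersurface, and set
$X=\{G(z)=tw^d\}\subset\PP^{n+1}\times\Delta$. Then $K_X$ is
$f$-semiample and $X_0$ has one isolated singular point, but $X^{(d)}$ is
a trivial family over $\Delta^*$. Here $X_0$ is a cone, hence ruled.
\end{example}

We now drop the assumption on the canonical class and prove the first
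half of Theorem~\ref{MT-2}. The proof extends the Galois action to the
filling by the argument of Matsusaka and Mumford \cite{MM}. For K3
surfaces, such extensions were studied by Liedtke and Matsumoto
\cite{LM}.

\begin{theorem}\label{SMT-2}
Assume $(\ast)$ and that $X$ is smooth. If $f$ has a projective filling,
then it has a filling with $d=1$, the dimension $n$ is odd, and
$\mu_x=1$ for all $x\in S$.
\end{theorem}

\begin{proof}
Let $\phi\colon Y\dashrightarrow X^{(d)}$ be a projective filling. By
Lemma~\ref{lem:ruled} it is an isomorphism in codimension one. Let
$\zeta$ be a primitive $d$-th root of unity and let $\sigma$ be the
automorphism $(x,s)\mapsto(x,\zeta s)$ of $X^{(d)}$. Then
$\tau=\phi^{-1}\circ\sigma\circ\phi$ is a bimeromorphic self-map of $Y$
with $g\circ\tau=\zeta g$. It is an isomorphism in codimension one, and
it is the identity on a dense open subset of $Y_0$.

Let $H$ be a $g$-ample divisor on $Y$ and let $H'=\tau^*H$ be its strict
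transform. Since $n\geq3$, the map ${\rm sp}^2$ is bijective. So the
local system $R^2f_*\QQ$ is constant on $\Delta^*$. Every section of its
pull-back by $t=s^d$ is therefore invariant under $\sigma$. Applying this
to the section defined by $c_1(H)$, we find that
\begin{equation}
c_1(H'|_{Y_s})=c_1(H|_{Y_s})\in H^2(Y_s;\QQ)
\end{equation}
for $s\neq0$. As $g$ is a proper submersion, the same holds for $s=0$.
Thus $H'$ is ample on $Y_0$, and hence $g$-ample after shrinking
$\Delta$. By Hartogs' theorem $\tau$ identifies the graded algebras
$\bigoplus_m g_*\OO(mH)$ and $\bigoplus_m g_*\OO(mH')$, compatibly with
the rotation of $\Delta$. The relative Proj of each of them is $Y$. So
$\tau$ is an automorphism of $Y$, and it fixes $Y_0$ pointwise.

Near a point of $Y_0$, averaging gives $\tau$-invariant functions
$z_1,\ldots,z_n$ which restrict to coordinates on $Y_0$. In the
coordinates $(z,s)$ we have $\tau(z,s)=(z,\zeta s)$. It follows that
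$Y/\langle\tau\rangle$ is a manifold on which $t=s^d$ is a proper
submersion. This is a filling of $f$ with $d=1$.

In particular the monodromy of $f$ is trivial, and its Lefschetz number
is $\chi(X_t)$. Since $X$ is smooth, A'Campo's theorem \cite{AC} says
that the local monodromy at each point of $S$ has Lefschetz number zero.
Hence the global Lefschetz number equals $\chi(X_0\setminus S)$. We
obtain
\begin{equation}
0=\chi(X_t)-\chi(X_0\setminus S)=\sum_{x\in S}\bigl(1+(-1)^n\mu_x\bigr).
\end{equation}
As $S\neq\emptyset$ and $\mu_x\geq1$, this forces $n$ to be odd and all
the $\mu_x$ to be $1$.
\end{proof}

The second half of Theorem~\ref{MT-2} is obtained from a standard flip
which takes place only in the central fiber. Flips which disappear under
deformation were used for another purpose by Totaro \cite{To}.

\begin{proposition}\label{prop:ex}
For every $n=2m+1\geq3$ there is a degeneration satisfying $(\ast)$ which
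has a projective filling and for which $X$ is smooth, the only singular
point of $X_0$ is a node, and $K_{X_t}$ is ample for $t\neq0$.
\end{proposition}

\begin{proof}
Let $C$ be the projective cone over the Segre variety
$\PP^{m+1}\times\PP^m$, with vertex $o$. It has dimension $n+1$. Its
affine part $\{w\neq0\}$ consists of the matrices $z_{ij}=x_iy_j$, where
$0\leq i\leq m+1$ and $0\leq j\leq m$. There are two small projective
resolutions $C^-\to C$ and $C^+\to C$. The exceptional set of $C^-$ is
$\PP^{m+1}_x$ with normal bundle $\OO(-1)^{m+1}$. That of $C^+$ is
$\PP^m_y$ with normal bundle $\OO(-1)^{m+2}$. In particular $K_{C^+}$ is
ample over $C$. Choose $\ell\geq2$ such that $K_{C^+}\otimes\OO_C(\ell)$
is ample.

Let $G$ be a general form of degree $\ell$ whose expansion at $o$ is
\begin{equation}
G/w^\ell=z_{00}+z_{11}+\cdots+z_{mm}+(\text{terms of order}\geq2).
\end{equation}
By Bertini's theorem $\{G=0\}\subset C$ is smooth outside $o$. Define
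$X\subset C^-\times\Delta$ and $Y\subset C^+\times\Delta$ by the equation
$G=tw^\ell$. For $t\neq0$ the fibers avoid the exceptional sets. So the
natural bimeromorphic map $Y\dashrightarrow X$ is an isomorphism over
$\Delta^*$.

Near $\PP^m_y\subset C^+$ we have
$G/w^\ell=\sum_{j=0}^m x_jy_j+O(|x|^2)$. Along $x=0$ its differential is
$\sum y_j\,dx_j$, which never vanishes. Thus $Y_0$ is smooth and $Y$ is a
projective filling. By adjunction all the $K_{Y_t}$ are ample.

Near $\PP^{m+1}_x\subset C^-$ we have
$G/w^\ell=\sum_{j=0}^m x_jy_j+O(|y|^2)$. Along $y=0$ its differential is
$\sum_{j=0}^m x_j\,dy_j$, which vanishes only at $x=(0:\cdots:0:1)$. The
Hessian at this point is non-degenerate, so $X_0$ has exactly one
singular point and it is a node. Near it $X$ is the graph of a function
on $C^-$, so $X$ is smooth. Finally $X_0$ is birational to $Y_0$, which
is of general type. Hence $X_0$ is not ruled.
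\end{proof}

In this example $K_{X_0}$ has degree $-1$ on the lines of $\PP^{m+1}_x$.
Hence the nefness in Theorem~\ref{MT-1} must be imposed on the central
fiber: even the ampleness of $K_{X_t}$ for $t\neq0$ cannot replace it.

\begin{thebibliography}{99}

\bibitem{AC}
A'Campo, N. \emph{Le nombre de Lefschetz d'une monodromie},
Indag. Math., 35 (1973): 113--118.

\bibitem{AGV}
Arnold, V. I., Gusein-Zade, S. M. and Varchenko, A. N.
Singularities of differentiable maps, Vol. II, Birkh\"auser, 1988.

\bibitem{Ar}
Artin, M. \emph{Algebraization of formal moduli II. Existence of
modifications}, Ann. of Math., 91 (1970): 88--135.

\bibitem{At}
Atiyah, M. F. \emph{On analytic surfaces with double points},
Proc. Roy. Soc. London Ser. A, 247 (1958): 237--244.

\bibitem{Br}
Brieskorn, E. \emph{Die Aufl\"osung der rationalen Singularit\"aten
holomorpher Abbildungen}, Math. Ann., 178 (1968): 255--270.

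\bibitem{CvS}
Cynk, S. and van Straten, D. \emph{A special Calabi--Yau degeneration
with trivial monodromy}, arXiv:1812.01622.

\bibitem{De}
Debarre, O. Higher-dimensional algebraic geometry, Springer-Verlag, 2001.

\bibitem{DGMS}
Deligne, P., Griffiths, P., Morgan, J. and Sullivan, D. \emph{Real
homotopy theory of K\"ahler manifolds}, Invent. Math., 29 (1975):
245--274.

\bibitem{DL}
Denef, J. and Loeser, F. \emph{Germs of arcs on singular algebraic
varieties and motivic integration}, Invent. Math., 135 (1999): 201--232.

\bibitem{Di}
Dimca, A. Sheaves in topology, Springer-Verlag, 2004.

\bibitem{EF}
Eriksson, D. and Freixas i Montplet, G. \emph{Spectrum of singularities,
analytic torsion and Calabi--Yau degenerations}, arXiv:2609.12849.

\bibitem{F1}
Friedman, R. \emph{A degenerating family of quintic surfaces with trivial
monodromy}, Duke Math. J., 50 (1983): 203--214.

\bibitem{F2}
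Friedman, R. \emph{Simultaneous resolution of threefold double points},
Math. Ann., 274 (1986): 671--689.

\bibitem{Ha}
Hamm, H. \emph{Lokale topologische Eigenschaften komplexer R\"aume},
Math. Ann., 191 (1971): 235--252.

\bibitem{Hi}
Hironaka, H. \emph{Flattening theorem in complex-analytic geometry},
Amer. J. Math., 97 (1975): 503--547.

\bibitem{KMM}
Kawamata, Y., Matsuda, K. and Matsuki, K. \emph{Introduction to the
minimal model problem}, Adv. Stud. Pure Math., 10 (1987): 283--360.

\bibitem{KLSV}
Koll\'ar, J., Laza, R., Sacc\`a, G. and Voisin, C. \emph{Remarks on
degenerations of hyper-K\"ahler manifolds}, Ann. Inst. Fourier, 68
(2018): 2837--2882.

\bibitem{KM}
Koll\'ar, J. and Mori, S. Birational geometry of algebraic varieties,
Cambridge University Press, 1998.

\bibitem{LM}
Liedtke, C. and Matsumoto, Y. \emph{Good reduction of K3 surfaces},
Compositio Math., 154 (2018): 1--35.

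\bibitem{Lo1}
Looijenga, E. Isolated singular points on complete intersections,
Cambridge University Press, 1984.

\bibitem{Lo2}
Looijenga, E. \emph{Motivic measures}, Ast\'erisque, 276 (2002):
267--297.

\bibitem{MM}
Matsusaka, T. and Mumford, D. \emph{Two fundamental theorems on
deformations of polarized varieties}, Amer. J. Math., 86 (1964):
668--684.

\bibitem{Mo}
Morgan, J. W. \emph{Topological triviality of various analytic families},
Duke Math. J., 50 (1983): 215--225.

\bibitem{PS}
Peters, C. and Steenbrink, J. Mixed Hodge structures, Springer-Verlag,
2008.

\bibitem{Sch}
Schmid, W. \emph{Variation of Hodge structure: the singularities of the
period mapping}, Invent. Math., 22 (1973): 211--319.

\bibitem{St}
Steenbrink, J. \emph{Mixed Hodge structures associated with isolated
singularities}, Proc. Sympos. Pure Math., 40, Part 2 (1983): 513--536.

\bibitem{Ta}
Takeuchi, K. \emph{Bifurcation values of polynomial functions and
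perverse sheaves}, Ann. Inst. Fourier, 70 (2020): 597--619.

\bibitem{To}
Totaro, B. \emph{Jumping of the nef cone for Fano varieties},
J. Algebraic Geom., 21 (2012): 375--396.

\bibitem{Vo}
Voisin, C. \emph{D\'eg\'en\'erations de Lefschetz et variations de
structures de Hodge}, J. Differential Geom., 31 (1990): 527--534.

\bibitem{W1}
Wang, C.-L. \emph{On the incompleteness of the Weil--Petersson metric
along degenerations of Calabi--Yau manifolds}, Math. Res. Lett., 4
(1997): 157--171.

\bibitem{W2}
Wang, C.-L. \emph{Quasi-Hodge metrics and canonical singularities},
Math. Res. Lett., 10 (2003): 57--70.

\bibitem{Wi}
Wi\'sniewski, J. A. \emph{On deformation of nef values}, Duke Math. J.,
64 (1991): 325--332.

\end{thebibliography}

\end{document}
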